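\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\jap}[1]{\langle#1\rangle}

\begin{document}

\title[Analytic smoothing for the Landau equation]{A short proof of
analytic smoothing for the spatially homogeneous Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chen, Li and
Xu that smooth solutions of the spatially homogeneous Landau equation,
with hard potentials or Maxwellian molecules, are analytic in the
velocity at positive times. The proof is one energy estimate for the
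Taylor coefficients of the solution in a single direction. It also
gives a bound that is uniform in time.
\end{abstract}

\maketitle

\section{Introduction}

We consider the Cauchy problem for the spatially homogeneous Landau
equation
\begin{equation}\label{Landau}
\left\{
\begin{array}{l}
 \p_t f=\nabla\cdot(\bar a\,\nabla f-\bar b\,f)
       =\bar a:\nabla^2f-\bar c\,f,\\[2pt]
 f(0,v)=f_0(v),
\end{array}
\right.
\end{equation}
for a density $f(t,v)\geq0$, $v\in\Real^3$. The coefficients are the
convolutions $\bar a=a*f$, $\bar b=b*f$, $\bar c=c*f$ in the variable
$v$, where
\[
 a(z)=\abs z^{\gamma}\big(\abs z^2I-z\otimes z\big),\quad
 b=\nabla\cdot a=-2\abs z^\gamma z,\quad
 c=\nabla\cdot b=-2(\gamma+3)\abs z^\gamma .
\]
Throughout, $0\leq\gamma\leq1$. This range comprises the hard
potentials $(\gamma>0)$ and the Maxwellian molecules $(\gamma=0)$.

Existence and $C^\infty$ smoothing for \eqref{Landau} are due to
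Desvillettes and Villani \cite{DV} for hard potentials, and to Villani
\cite{V} for Maxwellian molecules. In the latter case $a$ is a
polynomial, and Morimoto and Xu \cite{MX} obtained ultra-analytic
smoothing. Analyticity for all $\gamma\in[0,1]$ was proved by Chen, Li
and Xu \cite{CLX}. Fournier and Heydecker \cite{FH} later used that
theorem to show that, for hard potentials, all non-degenerate measure
solutions of finite energy become analytic. Other proofs of analytic
smoothing, such as \cite{LX} and, in the inhomogeneous case,
\cite{CaoLX}, concern small perturbations of a Maxwellian. Our purpose
is to give a short proof of the theorem of \cite{CLX}, which has no
smallness assumption.

We use the following notation. Let $\jap v=(1+\abs v^2)^{1/2}$ and
\[
 \norm g_{L^p_s}^p=\int_{\Real^3}\abs g^p\jap v^s\,dv,\qquad
 \norm g_{H^m_s}^2=\sum_{\abs\alpha\leq m}\norm{\p^\alpha g}_{L^2_s}^2 .
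\]
We abbreviate $\norm\cdot=\norm\cdot_{L^2}$ and
$\norm\cdot_\gamma=\norm\cdot_{L^2_\gamma}$. The mass, energy and
entropy of the initial datum are
\[
 M_0=\int f_0\,dv,\qquad E_0=\frac12\int f_0\abs v^2dv,\qquad
 H_0=\int f_0\log f_0\,dv,
\]
and we discard the trivial case $M_0=0$. As usual, a \emph{solution}
is a nonnegative function, continuous in $t$ with values in
$\mathcal D'(\Real^3)$, that satisfies \eqref{Landau} in the sense of
distributions, and whose mass equals $M_0$ and whose energy is at most
$E_0$ at all times. For the equation to make sense, $\bar a$ is
required to be locally integrable for $t>0$. Since
$\operatorname{tr}a=2\abs z^{\gamma+2}$, this means that
\begin{equation}\label{moment}
 t\mapsto\norm{f(t)}_{L^1_{\gamma+2}}\quad
 \text{is locally integrable on }]0,+\infty[ .
\end{equation}

Finally, $e^{c_0(-\triangle_v)^{1/2}}$ is the Fourier multiplier with
symbol $e^{c_0\abs\xi}$. If it maps $g$ into $L^2$ for some $c_0>0$,
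then $\norm{\p^\alpha g}\leq Cc_0^{-\abs\alpha}\abs\alpha!$ for all
$\alpha$, so $g$ is real analytic.

\begin{thm}\label{main}
Let $f_0$ have finite mass, energy and entropy. Let $f$ be a solution
of \eqref{Landau} such that, for every $t_0>0$ and every integer
$m\geq0$,
\begin{equation}\label{uniform}
 \sup_{t\geq t_0}\norm{f(t)}_{H^m_\gamma}\leq C,
\end{equation}
where $C$ depends only on $\gamma,M_0,E_0,H_0,m$ and $t_0$. Then
$f(t,\cdot)$ is real analytic in $\Real^3$ for every $t>0$. Moreover,
for every $t_0>0$ there are constants $c_0,C_0>0$, depending only on
$\gamma,M_0,E_0,H_0$ and $t_0$, such that
\begin{equation}\label{result}
 \norm{e^{c_0(-\triangle_v)^{1/2}}f(t)}_{L^2(\Real^3)}\leq C_0
 \qquad\text{for all }t\geq t_0 .
\end{equation}
\end{thm}

\begin{rmk}
This is \cite[Theorem 1.1]{CLX}, with the bound $C_0(t+1)$ obtained
there improved to $C_0$. In particular it applies to the smooth
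solutions constructed in \cite{DV}. Only the case $m=0$ of
\eqref{uniform} enters the constants $c_0$ and $C_0$. The cases
$m\geq1$ serve to justify the computations.
\end{rmk}

The proof in \cite{CLX} propagates a factorial bound over all
multi-indices. It uses combinatorial inequalities for the Leibniz
sums, a family of shrinking time intervals, and analytic bounds for
$a$ combined with cut-off functions adapted to each order of
differentiation. Two observations let us dispense with all of these.
First, for Taylor coefficients in one direction the Leibniz formula is
a plain convolution, which the Cauchy--Schwarz inequality controls
once we sum over the orders. Second, the fifth derivatives of $a$ are
square integrable at infinity, so every further derivative of
$\bar a$ can be put on $f$. One fixed cut-off then suffices, and the
analyticity of $a$ is never used.

Several ingredients come from earlier work. Finite sums of squared
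norms of Taylor coefficients were used as Liapunov functions by Kato
and Masuda \cite{KM}. A radius of analyticity growing from zero
appears in Foias and Temam \cite{FT}. For the Landau equation near
equilibrium, the weights $t^{n/2}$ appear in \cite{LX}, and one
coordinate direction at a time is treated in \cite{CaoLX}. From
\cite{CLX} we keep the splitting of the kernel into a near and a far
part, and the integration by parts \eqref{cancel} that removes the
first derivative of $\bar a$. Lemma \ref{ellip} is a variant of
\cite[Proposition 4]{DV}, and we include its proof. No result of these
papers is assumed.

The paper is arranged as follows. Section \ref{sec2} states the energy
estimate, Lemma \ref{crucial}, and deduces the theorem from it.
Section \ref{sec3} proves the estimate.

\section{Proof of the main result}\label{sec2}

Fix $s>0$ and a number $R$ such that $\norm{f(t)}_\gamma\leq R$ for
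$s\leq t\leq s+1$. Except in the proof of Theorem \ref{main}, we move
the origin of time to $s$. Thus $t\in[0,1]$, the norms
$\norm{f(t)}_{H^m_\gamma}$ are bounded on this interval, and
$\norm{f(t)}_{L^1_{\gamma+2}}$ is integrable on it. The letter $C$
denotes constants that depend only on $\gamma,M_0,E_0$ and $R$.

Let $\p$ be one of $\p_{v_1},\p_{v_2},\p_{v_3}$. For $0<\eps\leq1$ put
\[
 \tau=\eps\sqrt t,\qquad T_ng=\frac{\tau^n}{n!}\,\p^ng,\qquad
 u_n=T_nf\qquad(n\geq0).
\]
Then $\tau\leq\eps$, and
\begin{equation}\label{rules}
 T_n(gh)=\sum_{j=0}^nT_jg\;T_{n-j}h,\qquad
 u_n=\frac\tau n\,\p u_{n-1}\quad(n\geq1).
\end{equation}
We shall estimate the finite sums
\[
 X_N(t)=\sum_{n=0}^N\norm{u_n(t)}^2,\qquad
 D_N(t)=\sum_{n=0}^N\norm{\nabla u_n(t)}_\gamma^2 ,
\]
each of which is bounded on $[0,1]$ by \eqref{uniform}.

\begin{lem}\label{crucial}
There are constants $K>0$ and $C_1\geq1$, depending only on
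$\gamma,M_0,E_0$ and $R$, such that for all $\eps\in\,]0,1]$, $N\geq1$
and $t\in[0,1]$,
\[
 X_N(t)+K\int_0^tD_N\,dt'\leq C_1R^2
 +C_1\eps\int_0^t(1+X_{N-1})^{1/2}\,(R^2+D_N)\,dt' .
\]
\end{lem}

We postpone the proof to Section \ref{sec3}.

\begin{prop}\label{prp}
There are constants $\eps\in\,]0,1]$ and $L>0$, depending only on
$\gamma,M_0,E_0$ and $R$, such that
\[
 \sum_{n\geq0}\Big(\frac{(\eps\sqrt t\,)^n}{n!}\,
 \norm{\p^nf(t)}\Big)^2\leq L\qquad\text{for all }t\in[0,1].
\]
\end{prop}

\begin{proof}
Set $L=(C_1+K)R^2$ and choose $\eps\in\,]0,1]$ with
$C_1\eps(1+L)^{1/2}\leq K$. We have $X_0\leq R^2\leq L$. If
$X_{N-1}\leq L$ on $[0,1]$, then Lemma \ref{crucial} gives
\[
 X_N(t)+K\int_0^tD_N\,dt'\leq C_1R^2+K\int_0^t(R^2+D_N)\,dt',
\]
so $X_N\leq L$ on $[0,1]$. Hence $X_N\leq L$ for every $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $t_0>0$, let $h=\min\{1,t_0/2\}$, and let $R$ be the bound in
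\eqref{uniform} for $m=0$ and times at least $t_0/2$. For $t\geq t_0$,
Proposition \ref{prp} with $s=t-h$ yields
\[
 \norm{\p_{v_i}^nf(t)}\leq\sqrt L\;n!\,(4c_0)^{-n},\qquad
 c_0=\frac{\eps\sqrt h}4,\qquad n\geq0,\quad i=1,2,3.
\]
Since $\abs\xi\leq2\max_i\abs{\xi_i}$, we have
$e^{c_0\abs\xi}\leq\sum_ie^{2c_0\abs{\xi_i}}$. Expanding the
exponentials and using Plancherel's theorem, we get
\[
 \norm{e^{c_0(-\triangle_v)^{1/2}}f(t)}\leq
 \sum_{i=1}^3\sum_{n\geq0}\frac{(2c_0)^n}{n!}\norm{\p_{v_i}^nf(t)}
 \leq6\sqrt L .
\]
This is \eqref{result}. As $t_0$ is arbitrary, $f(t,\cdot)$ is
analytic for every $t>0$.
\end{proof}

\section{Proof of Lemma \ref{crucial}}\label{sec3}

Statements about $\bar a$ are made at the times when
$f(t)\in L^1_{\gamma+2}$, that is, for almost every $t$. The kernel
$a$ is $C^2$ and homogeneous of degree $\gamma+2$. As
$\gamma+1\leq2$, the bounds on mass and energy give
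\begin{equation}\label{size}
 \abs{\bar a}\leq C\norm f_{L^1_{\gamma+2}}\jap v^{\gamma+2},\qquad
 \abs{\nabla\bar a}+\abs{\bar b}\leq C\jap v^{\gamma+1},\qquad
 \abs{\bar c}\leq C\jap v^\gamma .
\end{equation}
We also need a lower bound for $\bar a$ and an upper bound for its
higher derivatives.

\begin{lem}\label{ellip}
There is a constant $K>0$, depending only on $\gamma,M_0,E_0$ and $R$,
such that $\bar a(t,v)\xi\cdot\xi\geq K\jap v^\gamma\abs\xi^2$ for all
$v,\xi\in\Real^3$.
\end{lem}

\begin{proof}
Let $\abs\xi=1$, and let $d(w)$ be the distance from $w$ to the line
$v+\Real\xi$. Then
\[
 \bar a(t,v)\xi\cdot\xi=\int\abs{v-w}^\gamma\,d(w)^2f(t,w)\,dw .
\]
The ball $\{\abs w\leq r\}$, with $r^2=4E_0/M_0$, carries mass at
least $M_0/2$. Its part where $d\leq\delta$ has volume at most
$2\pi r\delta^2$, and so carries mass at most $R\sqrt{2\pi r}\,\delta$.
Choose $\delta$ so that this last number equals $M_0/4$. The rest of
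the ball then carries mass at least $M_0/4$. There we have
$\abs{v-w}\geq d(w)>\delta$, and hence
$\jap v\leq1+r+\abs{v-w}\leq C\abs{v-w}$. The lemma follows.
\end{proof}

Set $A_j=T_j\bar a$, $B_j=T_j\bar b$ and
$[g]=\sup_v\jap v^{-\gamma}\abs{g(v)}$. Fix
$\chi\in C_0^\infty(\Real^3)$ with $0\leq\chi\leq1$ and $\chi=1$ on
the unit ball.

\begin{lem}\label{coef}
For every $N\geq1$,
\[
 \Lambda_N:=\sum_{j=0}^{N-1}\big([A_{j+2}]+[B_{j+1}]\big)
 \leq C\eps\,(1+X_{N-1})^{1/2}.
\]
\end{lem}

\begin{proof}
Let $k$ be a second derivative of an entry of $a$. It is homogeneous
of degree $\gamma$ and smooth away from the origin. Write $k=k_1+k_2$
with $k_1=\chi k$. Then $k_1\in L^2$, and
$\abs{\p^jk_2(z)}\leq C\jap z^{\gamma-j}$ for $j\leq3$. In particular
$\p^3k_2\in L^2$, because $\gamma\leq1$. Therefore $k*f$ is smooth in
$v$, and
\[
 \p^j(k*f)=k_1*\p^jf+
 \begin{cases}
  (\p^jk_2)*f,&j\leq2,\\
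  (\p^3k_2)*\p^{j-3}f,&j\geq3.
 \end{cases}
\]
We bound $(\p^jk_2)*f$ by $C\jap v^\gamma\norm f_{L^1_2}$, and the
other convolutions by the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{kernel}
 [\p^j(k*f)]\leq C\norm{\p^jf}+
 \begin{cases}
  C,&j\leq2,\\
  C\norm{\p^{j-3}f},&j\geq3,
 \end{cases}
\end{equation}
with $C$ independent of $j$. Multiply by $\tau^j/j!$, which is
nonincreasing in $j$ and at most $1$, then square and sum:
\[
 \sum_{j=0}^{N-1}[T_j(k*f)]^2\leq C(1+X_{N-1}).
\]
This applies to the entries of $\p^2a$ and of $\p b$. Since
\[
 A_{j+2}=\frac{\tau^2}{(j+1)(j+2)}\,T_j(\p^2a*f),\qquad
 B_{j+1}=\frac{\tau}{j+1}\,T_j(\p b*f),
\]
and $\sum_j(j+1)^{-2}<\infty$, the Cauchy--Schwarz inequality
completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{crucial}]
Applying $T_n$ to \eqref{Landau} and using \eqref{rules}, we find
\begin{equation}\label{eqn}
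 \p_tu_n=\frac n{2t}\,u_n+\nabla\cdot\sum_{j=0}^n
 \big(A_j\nabla u_{n-j}-u_{n-j}B_j\big).
\end{equation}
We test this equation against $\phi u_n$, where $\phi(v)=\chi(v/\rho)$
and $\rho\geq1$. The cut-off is needed only because $\bar a$ grows
faster than the weight in \eqref{uniform}. By \eqref{Landau},
\eqref{size} and \eqref{kernel}, we have
$\p_t\p^nf\in L^1(0,1;L^2_{\rm loc})$. So $\int\phi u_n^2$ is
absolutely continuous on $[0,1]$, and the following computation is
valid for almost every $t$.

\smallskip
{\bf Step 1. The energy identity.}
The terms containing $A_0=\bar a$, $B_0=\bar b$ and $A_1$ are the ones
that Lemma \ref{coef} does not control. For the first two, since
$\nabla\cdot\bar a=\bar b$ and $\nabla\cdot\bar b=\bar c$, integration
by parts gives
\begin{align*}
 \int\phi u_n\nabla\cdot(\bar a\nabla u_n-u_n\bar b)
 ={}&-\int\phi\,\bar a\nabla u_n\cdot\nabla u_n
     -\frac12\int\phi\,\bar c\,u_n^2\\
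   &+\int u_n^2\Big(\frac12\bar a:\nabla^2\phi+\bar b\cdot\nabla\phi\Big).
\end{align*}
For the third, let $n\geq1$. We use $u_n=\frac\tau n\p u_{n-1}$ and
the symmetry of the matrix $A_1$ to get
\begin{equation}\label{cancel}
 -\int\phi\,A_1\nabla u_{n-1}\cdot\nabla u_n
 =\frac\tau{2n}\int\p(\phi A_1)\,\nabla u_{n-1}\cdot\nabla u_{n-1}.
\end{equation}
Here $\tau\p A_1=2A_2$. We also have
$\frac n{2t}u_n^2=\frac{\eps^2}{2n}\abs{\p u_{n-1}}^2$. Hence
\eqref{eqn} yields
\begin{equation}\label{identity}
 \frac12\frac d{dt}\int\phi u_n^2
 +\int\phi\,\bar a\nabla u_n\cdot\nabla u_n=(I)_n+(II)_n+(III)_n,
\end{equation}
where
\begin{align*}
 (I)_n={}&-\frac12\int\phi\,\bar c\,u_n^2
   +\frac{\eps^2}{2n}\int\phi\,\abs{\p u_{n-1}}^2
   +\frac1n\int\phi\,A_2\nabla u_{n-1}\cdot\nabla u_{n-1},\\
 (II)_n={}&\sum_{j=1}^n\int\phi\,u_{n-j}B_j\cdot\nabla u_n
   -\sum_{j=2}^n\int\phi\,A_j\nabla u_{n-j}\cdot\nabla u_n,\\
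 (III)_n={}&\int u_n^2\Big(\frac12\bar a:\nabla^2\phi+\bar b\cdot\nabla\phi\Big)
   +\frac\tau{2n}\int(\p\phi)\,A_1\nabla u_{n-1}\cdot\nabla u_{n-1}\\
  &-\sum_{j=1}^n\int u_n\big(A_j\nabla u_{n-j}-u_{n-j}B_j\big)\cdot\nabla\phi .
\end{align*}
For $n=0$ the terms containing $u_{n-1}$ are absent.

\smallskip
{\bf Step 2. The terms $(I)_n$ and $(II)_n$.}
By \eqref{rules}, $\norm{u_n}_\gamma\leq\eps\norm{\nabla u_{n-1}}_\gamma$
for $n\geq1$, so that
\[
 \sum_{n=0}^N\norm{u_n}_\gamma^2\leq R^2+\eps^2D_N .
\]
Together with \eqref{size} and $[A_2]\leq\Lambda_N$, this gives
\[
 \sum_{n=0}^N(I)_n\leq CR^2+(C\eps^2+\Lambda_N)D_N .
\]
For $(II)_n$ we sum first over $n$, with $j$ fixed, and apply the
Cauchy--Schwarz inequality:
\begin{align*}
 \sum_{n=0}^N(II)_n
 &\leq\sum_{j=1}^N[B_j]\sum_{n=j}^N\norm{u_{n-j}}_\gamma\norm{\nabla u_n}_\gamma
  +\sum_{j=2}^N[A_j]\sum_{n=j}^N\norm{\nabla u_{n-j}}_\gamma\norm{\nabla u_n}_\gamma\\
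 &\leq\Lambda_N(R^2+D_N).
\end{align*}
By Lemma \ref{coef} we conclude that
\begin{equation}\label{bound}
 \sum_{n=0}^N\big((I)_n+(II)_n\big)\leq
 CR^2+C\eps\,(1+X_{N-1})^{1/2}(R^2+D_N).
\end{equation}

\smallskip
{\bf Step 3. The term $(III)_n$ and the conclusion.}
For $l=1,2$, the function $\nabla^l\phi$ vanishes on $\{\abs v<\rho\}$
and is bounded by $C\jap v^{-l}$. Thus \eqref{size}, Lemma \ref{coef}
and \eqref{uniform} imply
\[
 \abs{(III)_n}\leq C_n'\big(1+\norm f_{L^1_{\gamma+2}}\big)
 \sum_{\abs\alpha\leq n+1}\int_{\abs v\geq\rho}
 \jap v^\gamma\abs{\p^\alpha f}^2\,dv,
\]
with $C_n'$ independent of $\rho$ and $t$. By \eqref{moment},
\eqref{uniform} and dominated convergence, $(III)_n\to0$ in $L^1(0,1)$
as $\rho\to\infty$.

Now sum \eqref{identity} over $0\leq n\leq N$ and integrate from $0$
to $t$. Use Lemma \ref{ellip} on the left and \eqref{bound} on the
right, and let $\rho\to\infty$. We obtain
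\[
 \frac12X_N(t)+K\int_0^tD_N\,dt'\leq\frac12X_N(0)+CR^2
 +C\eps\int_0^t(1+X_{N-1})^{1/2}(R^2+D_N)\,dt' .
\]
Since $u_n(0)=0$ for $n\geq1$, we have $X_N(0)\leq R^2$, and the lemma
is proved.
\end{proof}

\end{document}
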